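\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newenvironment{defn}{\subsection{}{\textbf{Definition.}}\em}{\smallskip}
\newenvironment{eg}{\subsection{}{\textbf{Example.}}}{\smallskip}
\newenvironment{prop}{\subsection{}{\textbf{Proposition.}}\em}{\smallskip}
\newenvironment{thm}{\subsection{}{\textbf{Theorem.}}\em}{\smallskip}
\newenvironment{pf}{\noindent{\textbf{Proof.}}}{\hfill$\Box$\medskip}

\newcommand\eps{\varepsilon}
\newcommand\bbC{\mathbb C}
\newcommand\bbF{\mathbb F}
\newcommand\bbM{\mathbb M}
\newcommand\cD{\mathcal D}
\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\niltwo{\text{\normalfont\textsc{nil}}_2}
\newcommand\cniltwo{\mathfrak c(\niltwo)}
\newcommand\cidem{\mathfrak c(\mathfrak E)}
\newcommand\clos{\text{\normalfont\textsc{clos}}}
\newcommand\Bal{\text{\normalfont\textsc{Bal}}(\mathcal H)}
\DeclareMathOperator{\ran}{ran}
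\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{On commutators of square-zero operators and the pencil $M+tN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcoux, Radjavi and Zhang showed that a complex matrix is a commutator $MN-NM$ of square-zero matrices precisely when it is similar to $A\oplus -A\oplus L^2$, with $A$ invertible and $L$ nilpotent. We give a short proof, valid over every field, in which $L$ is read off from the ranks of the alternating products of $M+tN$ and $M-tN$. We also show that every commutator of square-zero Hilbert space operators is balanced, and we use this to recover their description of the biquasitriangular limits of such commutators.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{}
Let $\bofh$ be the algebra of bounded operators on a separable complex Hilbert space $\hilb$, and let $\bbM_n(\bbF)$ be the algebra of $n\times n$ matrices over a field $\bbF$. We write $A\sim B$ for similarity and $[A,B]:=AB-BA$ for the \textbf{commutator} of $A$ and $B$. For a subset $\Omega$ of either algebra, put
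\[
\mathfrak c(\Omega):=\{[A,B]:A,B\in\Omega\}.
\]
When $\Omega$ is the whole algebra, this set is described by the theorems of Albert and Muckenhoupt~\cite{AM} and of Brown and Pearcy~\cite{BP}. The case of the set $\mathfrak E$ of idempotents is studied in~\cite{DRR, MRZ1, MRZ2}.

Our subject is the set $\niltwo$ of elements whose square is zero. Marcoux, Radjavi and Zhang~\cite[Theorem~3.17]{MRZ} proved that a complex matrix $T$ belongs to $\cniltwo$ if and only if
\[
T\sim (A\oplus -A)\oplus L^2
\]
for some invertible $A$ and some nilpotent $L$. The difficult point is that a nilpotent element of $\cniltwo$ has a square root. Their argument computes the matrices which anticommute with a given Jordan matrix, and compresses these to subspaces spanned by the last two vectors of the longer Jordan chains. A separate analysis of direct sums of $2\times2$ Jordan cells then yields parity conditions on the numbers of cells, and a criterion of Borwein and Richmond~\cite{BR} turns those conditions into a square root.

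The proof given here needs none of these steps. If $M^2=0=N^2$, then
\[
(M-tN)(M+tN)=t\,[M,N].
\]
Thus, up to a scalar, the commutator is a product of two factors which differ only in the sign of the indeterminate $t$. As far as ranks are concerned, their alternating products behave like the powers of a single matrix, and that matrix is the required $L$. The complete proof occupies Sections~\ref{sec2} and~\ref{sec3}, and it works over every field.

In Section~\ref{sec4}, which is not needed for that proof, we derive the results of~\cite{MRZ} on the norm-closure $\clos(\cniltwo)$: its description in finite dimensions, the description of its biquasitriangular part, and an index obstruction.

\subsection{}
Several ingredients have been used before. The identities \eqref{anti} and \eqref{block} below appear in~\cite{MRZ}. Describing nilpotent matrices by their convex rank sequences is classical. Such sequences are used in~\cite{GSW} to compare $AB$ with $BA$, a problem going back to Flanders~\cite{Flanders}. Splitting a Jordan chain into its odd and even vectors is a familiar device in the study of sums of two square-zero matrices, for which see~\cite{WW, Botha}. The contribution of this note is the use of $t\mapsto -t$ to obtain a convex sequence from a commutator, together with Proposition~\ref{balanced}.

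%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary properties of $\cniltwo$}\label{sec2}

\subsection{}
Suppose that $M^2=0=N^2$ and $T=[M,N]$. Multiplying out gives
\begin{gather}
MT=-TM,\qquad NT=-TN, \label{anti}\\
(M-tN)(M+tN)=tT\quad\text{for every scalar } t. \label{pencil}
\end{gather}
In the other direction, $\cniltwo$ is stable under similarity and under finite direct sums, and for (possibly rectangular) $X$ and $Y$ it contains
\begin{equation}\label{block}
\left[\begin{bmatrix}0&X\\0&0\end{bmatrix},\begin{bmatrix}0&0\\Y&0\end{bmatrix}\right]=XY\oplus -YX.
\end{equation}
Taking $Y=I$ shows that $X\oplus -X\in\cniltwo$.

\begin{prop}\label{invertible}
An invertible matrix $B\in\bbM_n(\bbF)$ lies in $\cniltwo$ if and only if $B\sim A\oplus -A$ for some $A$.
\end{prop}

\begin{pf}
Sufficiency has just been noted. Let $B=[M,N]$ with $M^2=0=N^2$. Since $B$ is surjective, $\ran M+\ran N=\bbF^n$. Since $B$ is injective, $\ker M\cap\ker N=\{0\}$. As $\ran M\subseteq\ker M$ and $\ran N\subseteq\ker N$, it follows that $\bbF^n=\ran M\oplus\ran N$ and that $M$ maps $\ran N$ bijectively onto $\ran M$. By \eqref{anti}, both summands are invariant under $B$, and this bijection is a similarity between $B|_{\ran N}$ and $-B|_{\ran M}$.
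\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\cniltwo$ in finite dimensions}\label{sec3}

\subsection{}
In this section $\bbF$ is an arbitrary field, $J_j$ is the nilpotent Jordan cell of size $j$, and $J_j^{(c)}$ is the direct sum of $c$ copies of it. We use two textbook facts (see~\cite{HJ}). The first is the Frobenius inequality
\[
\rank XY+\rank YZ\le \rank Y+\rank XYZ .
\]
The second is that two nilpotent $n\times n$ matrices are similar whenever their corresponding powers have equal ranks. In particular, a nilpotent matrix is similar to its negative.

\begin{thm}\label{nilpotent}
For a nilpotent matrix $J\in\bbM_n(\bbF)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $J\in\cniltwo$.
\item[(b)] $J\sim L^2$ for some nilpotent $L\in\bbM_n(\bbF)$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) implies (b). \ Let $J=[M,N]$ with $M^2=0=N^2$, and let $t$ be an indeterminate. Put $W_0(t):=I$ and
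\[
W_j(t):=\underbrace{(M+tN)(M-tN)(M+tN)\cdots}_{j\text{ factors}},
\]
and let $r_j$ be the rank of $W_j(t)$ over the field $\bbF(t)$. By \eqref{pencil}, $W_{2k}(t)=(-t)^kJ^k$. Hence $r_{2k}=\rank J^k$, and $r_j=0$ for $j\ge 2n$.

A minor $p(t)$ is the zero polynomial exactly when $p(-t)$ is, so $W_j(-t)$ also has rank $r_j$. Deleting the last factor of $W_{j+1}(t)$, its first factor, or both, leaves $W_j(t)$, $W_j(-t)$ or $W_{j-1}(-t)$ respectively. The Frobenius inequality therefore says that
\[
c_j:=r_{j-1}-2r_j+r_{j+1}\ge0\qquad (j\ge1).
\]
Define $L:=\bigoplus_{j\ge1}J_j^{(c_j)}$, a finite direct sum. For $i\ge0$ we have the telescoping sum
\[
\rank L^i=\sum_{j>i}(j-i)\,c_j=r_i .
\]
Thus $L$ has size $r_0=n$, and $\rank (L^2)^k=r_{2k}=\rank J^k$ for all $k$. Hence $J\sim L^2$.

\smallskip

(b) implies (a). \ Take a Jordan basis for $L$, and sort its vectors according to the parity of their position in their chain. This gives $L\sim\left[\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right]$, so that $L^2\sim XY\oplus YX$. Since $YX$ is nilpotent, $J\sim XY\oplus -YX$, and \eqref{block} applies.
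\end{pf}

\begin{thm}\label{main}
For $T\in\bbM_n(\bbF)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T\in\cniltwo$.
\item[(b)] $T\sim(A\oplus -A)\oplus L^2$, where $0\le 2k\le n$, $A\in\bbM_k(\bbF)$ is invertible and $L\in\bbM_{n-2k}(\bbF)$ is nilpotent.
\end{enumerate}
\end{thm}

\begin{pf}
(a) implies (b). \ Let $T=[M,N]$ with $M^2=0=N^2$. By \eqref{anti}, both summands of the Fitting decomposition $\bbF^n=\ran T^n\oplus\ker T^n$ are invariant under $M$ and $N$. So the invertible part and the nilpotent part of $T$ each lie in $\cniltwo$. Apply Proposition~\ref{invertible} to the first and Theorem~\ref{nilpotent} to the second.

\smallskip

(b) implies (a). \ By the same two results, $A\oplus -A$ and $L^2$ lie in $\cniltwo$, and hence so does $T$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The norm-closure of $\cniltwo$}\label{sec4}

\subsection{}
We return to Hilbert space, writing $\sigma(T)$ and $\sigma_e(T)$ for the spectrum and the essential spectrum of $T$. If $\Delta$ is a clopen subset of $\sigma(T)$, then $\hilb(\Delta;T)$ is the range of the associated Riesz idempotent. We call $T$ \textbf{biquasitriangular} if every semi-Fredholm operator of the form $T-\alpha I$ has index zero. The next notion comes from~\cite{MRZ2}.

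\begin{defn}
The set $\Bal$ of \textbf{balanced} operators consists of those $T\in\bofh$ for which
\begin{enumerate}
\item[(a)] $\sigma(T)=-\sigma(T)$;
\item[(b)] $\dim\hilb(\Delta;T)=\dim\hilb(-\Delta;T)$ for each clopen $\Delta\subseteq\sigma(T)$; and
\item[(c)] whenever $T-\alpha I$ is semi-Fredholm, so is $T+\alpha I$, with the same index.
\end{enumerate}
\end{defn}

Section~2 of~\cite{MRZ} compares the nullities and the approximate point spectra of $T$ and $-T$ for $T\in\cniltwo$, and shows that each component of $\sigma(T)$ meets $-\sigma(T)$, and likewise for $\sigma_e(T)$. One further identity gives full symmetry.

\begin{prop}\label{balanced}
$\cniltwo\subseteq\Bal$.
\end{prop}

\begin{pf}
Let $T=[M,N]$ with $M^2=0=N^2$, and put $S:=M+N$. Then
\[
ST=-TS\qquad\text{and}\qquad S^4=(MN)^2+(NM)^2=T^2 .
\]
Fix $\alpha\ne0$, and let $T_\pm:=T\pm\alpha I$. We have $ST_\pm=-T_\mp S$ and $\alpha^2I=S^4-T_-T_+$. If $CT_-=I$, then $S^4=S^3CT_-S=-S^3CST_+$, whence
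\[
\alpha^2I=-(S^3CS+T_-)\,T_+ .
\]
Similarly, $T_-C=I$ gives $\alpha^2I=-T_+(SCS^3+T_-)$. So left and right invertibility each pass from $T_-$ to $T_+$, and the same computation is valid in the Calkin algebra. Moreover $S$ maps $\ker T_\pm$ into $\ker T_\mp$, and does so injectively because $S^4=\alpha^2I$ there. Thus $\nul T_-=\nul T_+$. Since $T^*\in\cniltwo$, the same holds for the adjoints. This proves (a) and (c).

As $S$ intertwines $T$ and $-T$, it maps $\hilb(\pm\Delta;T)$ into $\hilb(\mp\Delta;T)$. If $0\notin\Delta$, it does so injectively because $S^4=T^2$, and the two dimensions agree. A general $\Delta$ is the disjoint union of the symmetric set $\Delta\cap-\Delta$ and a clopen set not containing $0$. This proves (b).
\end{pf}

\subsection{}\label{classD}
Let $\cD$ be the set of operators similar to $X\oplus -X\oplus0$, where $X$ is normal with finite spectrum and the summands may be absent. Then
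\begin{equation}\label{sandwich}
\cD\subseteq\cniltwo\subseteq\Bal\qquad\text{and}\qquad\cD\subseteq\cidem\subseteq\Bal .
\end{equation}
The first chain follows from \eqref{block} and Proposition~\ref{balanced}. The second is known~\cite{DRR, MRZ2} and easily checked. If $\alpha\neq0$ and $a^2-a=\alpha^2$, then the commutator of the idempotents $\left[\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}a&1\\a-a^2&1-a\end{smallmatrix}\right]$ is similar to $\alpha\oplus-\alpha$, and direct sums give $\cD\subseteq\cidem$. If $E$ is idempotent, then the involution $2E-I$ conjugates $[E,F]$ to its negative, which gives $\cidem\subseteq\Bal$.

The next argument is that of~\cite[Theorem~3.5]{MRZ2}.

\begin{thm}\label{finiteclosure}
If $\dim\hilb<\infty$, then $\clos(\cniltwo)=\clos(\cD)=\Bal$.
\end{thm}

\begin{pf}
A matrix is balanced exactly when its characteristic polynomial is even or odd, so $\Bal$ is closed. A balanced matrix has a triangular form with diagonal $\beta_1,-\beta_1,\dots,\beta_k,-\beta_k$, followed by $0$ if $\dim\hilb$ is odd. An arbitrarily small change in the $\beta_i$ makes these entries distinct, and the resulting matrix lies in $\cD$. Now use \eqref{sandwich}.
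\end{pf}

\subsection{}
From now on $\dim\hilb=\infty$. To produce approximants we need two general results of approximation theory, neither of which involves commutators. The first is a case of~\cite[Lemma~3.2.6]{JW}. The second is a case of the Similarity Orbit Theorem~\cite{AHV}, \cite[Chapter~9]{AFHV}; for normal operators see also~\cite{Herrero1976}.

\begin{thm}\label{corner}
Let $T$ be biquasitriangular and $\eps>0$. Within distance $\eps$ of $T$ there is an operator of the form $\left[\begin{smallmatrix}D&*\\0&A\end{smallmatrix}\right]$, relative to an orthogonal decomposition of $\hilb$, such that
\begin{enumerate}
\item[(a)] $D$ is diagonal, its eigenvalues have infinite multiplicity, and $\sigma(D)=\sigma_e(T)$;
\item[(b)] $A$ is biquasitriangular, $\sigma(A)=\sigma(T)$ and $\sigma_e(A)=\sigma_e(T)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{orbit}
Let $Z$ be normal and $R$ biquasitriangular, and suppose that neither spectrum has an isolated point. If $\sigma(Z)\subseteq\sigma_e(R)$ and each component of $\sigma_e(R)$ meets $\sigma(Z)$, then $R$ is a norm limit of operators similar to $Z$.
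\end{thm}

In the following theorem, the equivalence of (a), (b) and (c) is due to~\cite{MRZ1}, and (d) was added in~\cite{MRZ}. The idea of approximating by balanced matrices and operators $X\oplus -X$ is also taken from those papers. We give the argument in full.

\begin{thm}\label{bqt}
For a biquasitriangular operator $T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T\in\clos(\cidem)$.
\item[(b)] $T\in\clos(\Bal)$.
\item[(c)]
\begin{enumerate}
\item[(i)] Each component of $\sigma(T)$ meets $-\sigma(T)$;
\item[(ii)] each component of $\sigma_e(T)$ meets $-\sigma_e(T)$; and
\item[(iii)] $\dim\hilb(\{\alpha\};T)=\dim\hilb(\{-\alpha\};T)$ whenever $\alpha$ and $-\alpha$ are both isolated points of $\sigma(T)$.
\end{enumerate}
\item[(d)] $T\in\clos(\cniltwo)$.
\end{enumerate}
\end{thm}

\begin{pf}
By \eqref{sandwich}, it suffices to show that (b) implies (c), and that (c) implies $T\in\clos(\cD)$.

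\smallskip

(b) implies (c). \ Let $T=\lim_kB_k$ with each $B_k$ balanced. A component of $\sigma(T)$ which misses $-\sigma(T)$ lies in a clopen set $\Delta\subseteq\sigma(T)$ which also misses it. Choose disjoint open sets $U\supseteq\Delta$ and $V\supseteq-\sigma(T)$. For large $k$, upper semicontinuity of the spectrum gives $\sigma(B_k)=-\sigma(B_k)\subseteq V$, whereas continuity of Riesz idempotents shows that $\sigma(B_k)$ meets $U$. This contradiction proves (i). The same reasoning in the Calkin algebra proves (ii). For (iii), the Riesz idempotents of $B_k$ for small discs about $\pm\alpha$ converge in norm to those of $T$, and so eventually have the same ranks as their limits.

\smallskip

(c) implies $T\in\clos(\cD)$. \ Fix $\eps>0$, and let $K$ be the closed $\eps$-neighbourhood of $\sigma_e(T)$. Let $\Lambda$ be the set of isolated points of $\sigma(T)$ outside $K$. By Fredholm theory~\cite[Chapter~XI]{Conway}, $\Lambda$ is finite and $m(\alpha):=\dim\hilb(\{\alpha\};T)$ is finite for $\alpha\in\Lambda$. Form a list $\beta_1,\dots,\beta_r$ by writing down $-\alpha$ exactly $m(\alpha)$ times for each $\alpha\in\Lambda$ with $-\alpha\notin\Lambda$. By (i), every $\beta_i$ lies in $\sigma(T)\setminus\Lambda$.

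\smallskip

\textsc{Step one.} Split off the invariant subspace $\hilb(\Lambda;T)$. The compression of $T$ to its orthogonal complement is biquasitriangular, with spectrum $\sigma(T)\setminus\Lambda$ and essential spectrum $\sigma_e(T)$. Any $\beta_i\notin K$ is a non-isolated point of this spectrum, and is an eigenvalue because the index at $\beta_i$ is zero. Splitting off an eigenvector does not change the semi-Fredholm data. Nor does it change the spectrum: only $\beta_i$ could be lost, and $\beta_i$ is a limit of other spectral points. Doing this successively for all $\beta_i\notin K$, we obtain
\[
T=\begin{bmatrix}F_1&*\\0&T_1\end{bmatrix}.
\]
Here $F_1$ is a finite matrix whose eigenvalues are the $\alpha\in\Lambda$, with multiplicities $m(\alpha)$, and the $\beta_i\notin K$. The operator $T_1$ is biquasitriangular, $\sigma(T_1)=\sigma(T)\setminus\Lambda$ and $\sigma_e(T_1)=\sigma_e(T)$.

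\smallskip

\textsc{Step two.} Apply Theorem~\ref{corner} to $T_1$. Each point of $K$ is within $2\eps$ of a number occurring infinitely often on the diagonal of $D$. Moving diagonal entries by at most $2\eps$, we can therefore replace $D$ by $G\oplus D'$, where $G$ is the finite diagonal matrix listing the $\beta_i\in K$, and $D'$ is diagonal with spectrum $K$. Thus $T$ is within $3\eps$ of
\[
T'=\begin{bmatrix}F&*\\0&R\end{bmatrix},\qquad\text{where}\quad
F=\begin{bmatrix}F_1&*\\0&G\end{bmatrix},\quad R=\begin{bmatrix}D'&*\\0&A\end{bmatrix}.
\]
By (iii) and the choice of the $\beta_i$, the matrix $F$ is balanced.

If $\lambda\notin K$, then $D'-\lambda I$ is invertible, so $R-\lambda I$ is Fredholm of index zero and is invertible exactly when $A-\lambda I$ is. If $\lambda\in K$, then $D'-\lambda I$ is not semi-Fredholm, while $A-\lambda I$ is either Fredholm or not semi-Fredholm. In both cases $R-\lambda I$ is not semi-Fredholm. Hence $R$ is biquasitriangular, $\sigma_e(R)=K$, and $\sigma(R)=K\cup(\sigma(T)\setminus\Lambda)$ has no isolated points.

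\smallskip

\textsc{Step three.} Let $Y$ be a normal operator whose spectrum is the closed $\eps$-neighbourhood of $\sigma_e(T)\cap-\sigma_e(T)$. This is a symmetric subset of $K$ without isolated points. Each component of $K$ contains a component of $\sigma_e(T)$, and so meets $\sigma(Y)$ by (ii). By Theorem~\ref{orbit}, $R$ is a limit of operators similar to $Y\oplus -Y$.

By Theorem~\ref{finiteclosure}, we may approximate $F$ by some $F'\in\cD$. By the spectral theorem for $Y$, we may then approximate $R$ by some $R'\sim X\oplus -X$, where $X$ is normal with finite spectrum disjoint from $\sigma(F')=-\sigma(F')$. A block triangular operator whose two diagonal blocks have disjoint spectra is similar to their direct sum (Rosenblum's theorem; see~\cite[Chapter~3]{Herrero}). Hence
\[
\begin{bmatrix}F'&*\\0&R'\end{bmatrix}\sim F'\oplus X\oplus -X\in\cD .
\]
So $T'\in\clos(\cD)$. Since $\eps$ was arbitrary, $T\in\clos(\cD)$.
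\end{pf}

The pencil also accounts for the index obstruction found in~\cite{MRZ}, where it is proved even for commutators with only one square-zero entry.

\begin{prop}
No Fredholm operator of odd index lies in $\clos(\cniltwo)$.
\end{prop}

\begin{pf}
Such operators form an open set, so it is enough to consider a Fredholm operator $T=[M,N]$ with $M^2=0=N^2$. Applying \eqref{pencil} to $t$ and to $-t$ shows that $M+tN$ is Fredholm for every $t\ne0$. Its index is constant on the connected set $\bbC\setminus\{0\}$, and therefore $\ind T=\ind(M-N)+\ind(M+N)$ is even.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

\subsection{}
Since $(M+N)^4=[M,N]^2$, one might hope to take $L=M+N$ in Theorem~\ref{nilpotent}. This works in characteristic two, where $[M,N]=(M+N)^2$, but not in general.

\begin{eg}
Over $\bbC$, let $M=J_2\otimes I_2$ and $N=I_2\otimes J_2$. Then $[M,N]=0$, although $(M+N)^2=2\,J_2\otimes J_2\ne0$. The alternating products have ranks $4,2,0,\dots$, so the proof of Theorem~\ref{nilpotent} returns $L=J_2\oplus J_2$, whose square is indeed zero.
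\end{eg}

\end{document}
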